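# A direct construction of modules for toroidal extended affine Lie algebras.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Billig's theorem that a hyperbolic lattice module, tensored with a module for a Virasoro-affine algebra, carries an action of the toroidal extended affine Lie algebra, and that this action is irreducible when the second factor is. All divergence zero vector fields are represented by one formula. Its verification comes down to one normal ordering calculation and one conjugation of a Jacobian matrix. The representation theory of the full toroidal Lie algebra is not used.

## 0. Introduction.

In this paper we reprove the main results of [B] on representations of the toroidal extended affine Lie algebra
$$\mathfrak g_{\rm div}=(\mathcal R\otimes\dot{\mathfrak g})\oplus\mathcal K\oplus\mathcal D_{\rm div}.$$
Here $\mathcal R$ is the algebra of functions on an $(N+1)$-dimensional torus, $\mathcal K$ is the space of 1-forms modulo exact forms, and $\mathcal D_{\rm div}$ consists of the divergence zero vector fields. Theorems 5.4 and 5.5 of [B] realize irreducible $\mathfrak g_{\rm div}$-modules as tensor products of modules for a lattice vertex operator algebra (VOA), two affine algebras and the Virasoro algebra.

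The proof in [B] rests on the construction of modules for the full toroidal Lie algebra in [B2]. It restricts these modules to $\mathfrak g_{\rm div}$, embeds the Virasoro algebra into a twisted Heisenberg-Virasoro algebra, and transfers the relations from a faithful module to all others. For irreducibility it refers to an analogous argument in [B2]. A special case had appeared in [B1]. For $N=1$ the modules were later recovered in [CLT] and [CLY] by means of $\phi$-coordinated modules, again with [B2] as input.

We need none of these steps. A vector field $\xi$ moves a loop in the torus, and it acts on the conormal bundle of the loop through an $N\times N$ matrix $A_\xi$. We represent $\xi$ by the normally ordered operator that moves the loop, together with a Virasoro term, the $sl_N$ current of $A_\xi$, and a correction term. The commutator of two such operators follows from the chain rule, up to a scalar-valued expression in the loop (the anomaly). This expression is a sum of a quadratic polynomial over an interval of integers. A change of frame identifies it with the cocycle that defines $\mathfrak g_{\rm div}$, and the central charges of [B] can be read off from the comparison. We also describe all submodules of the resulting modules.

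The closest earlier work in method is Larsson's paper [L], which extends [EM]. The action on loops parametrized by $t_0$ and the normal ordering come from there, and Lemma 4.1 is a version of the calculation in its appendix. Larsson attaches currents to the full $(N+1)\times(N+1)$ Jacobian and obtains an extension of the vector fields by a module larger than $\mathcal K$. The use of $N\times N$ currents and the operators themselves are due to Billig [B1], [B2], [B]. The derivations of section 3 are evolutionary vector fields [O], Lemma 3.1(iii) is a crossed homomorphism identity of the kind studied in [PSTZ], and the anomaly is an instance of the Kac-Peterson cocycle [KP]. Our contribution is to write Billig's operators as the single expression (5.2) and to verify their relations through the change of frame in Lemma 3.2.

Sections 1 and 2 define the Lie algebra and the two tensor factors. Section 3 contains the identities for vector fields, and section 4 the operator calculus. The theorems are stated and proved in section 5.

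## 1. Toroidal Lie algebras.

Fix $N\ge1$ and $\mu\in\mathbb C$. Let $\dot{\mathfrak g}$ be a finite-dimensional simple Lie algebra, or zero, with an invariant symmetric form $(\cdot|\cdot)$. Put
$$\mathcal R=\mathbb C[t_0^{\pm1},\dots,t_N^{\pm1}],\qquad d_p=t_p\frac{\partial}{\partial t_p},\qquad k_p=t_p^{-1}dt_p,\qquad \mathcal K=\Big(\bigoplus_{p=0}^N\mathcal Rk_p\Big)\Big/d\mathcal R .$$
For $r\in\mathbb Z^N$ we write $t^r=t_1^{r_1}\cdots t_N^{r_N}$.

A vector field $\xi=\sum_{p=0}^N\xi_pd_p$ has the Jacobian matrix $J_\xi=(d_p\xi_q)_{0\le p,q\le N}$. Differentiating $[\xi,\eta]_q=\xi(\eta_q)-\eta(\xi_q)$ gives
$$J_{[\xi,\eta]}=\xi(J_\eta)-\eta(J_\xi)+[J_\xi,J_\eta].\tag{1.1}$$
Let $\mathcal D_{\rm div}$ be the Lie algebra of vector fields with ${\rm tr}\,J_\xi=0$.

In $\mathfrak g_{\rm div}(\mu)=(\mathcal R\otimes\dot{\mathfrak g})\oplus\mathcal K\oplus\mathcal D_{\rm div}$, the space $\mathcal K$ commutes with itself and with $\mathcal R\otimes\dot{\mathfrak g}$. The other brackets are
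$$[Fx,Gy]_\mu=FG[x,y]+(x|y)\,G\,dF,\tag{1.2}$$
$$[\xi,Fx]_\mu=\xi(F)x,\qquad [\xi,F\,dG]_\mu=\xi(F)\,dG+F\,d(\xi(G)),\tag{1.3}$$
$$[\xi,\eta]_\mu=[\xi,\eta]+\mu\,{\rm tr}(J_\xi\,dJ_\eta),\tag{1.4}$$
where $F,G\in\mathcal R$ and $x,y\in\dot{\mathfrak g}$. If $F,G$ are monomials with exponents $(r_p),(m_p)$, the last term of (1.4), evaluated on $Fd_a$ and $Gd_b$, is $\mu m_ar_b\sum_p m_pFGk_p$. This is the cocycle used in [B].

Let $\chi(\xi)$ be the constant term of $\xi_0$, and extend $\chi$ by zero to the other two summands. For $\xi,\eta\in\mathcal D_{\rm div}$ we have $[\xi,\eta]_0=\sum_p d_p(\xi_p\eta_0-\eta_p\xi_0)$, so $\chi$ vanishes on all brackets. Hence a multiple of $\chi\cdot{\rm Id}$ may be added to any representation.

## 2. Hyperbolic lattice and Virasoro-affine modules.

Consider the Heisenberg algebra with generators $u_p(n),v_p(n)$, where $1\le p\le N$ and $n\in\mathbb Z$. Its only non-zero brackets come from $[u_p(n),v_q(m)]=n\delta_{pq}\delta_{n,-m}$. For $\alpha\in\mathbb C^N$ and $\beta\in\mathbb Z^N$ it acts on
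$$M^+_{Hyp}(\alpha,\beta)=\mathbb C[u_p(-n),v_p(-n)\mid n\ge1]\otimes\bigoplus_{m\in\mathbb Z^N}\mathbb C\,e^{mu}e^{\alpha u+\beta v}.$$
On the summand with index $m$, $u_p(0)$ acts by $\beta_p$ and $v_p(0)$ by $\alpha_p+m_p$. Let $ru=\sum r_pu_p$, let $e^{ru}$ shift $m$ by $r$, and set
$$Y(e^{ru},z)=\exp\Big(\sum_{n\ge1}\frac{(ru)(-n)}{n}z^n\Big)\exp\Big(-\sum_{n\ge1}\frac{(ru)(n)}{n}z^{-n}\Big)e^{ru}z^{r\cdot\beta}.$$
The coefficients of these series commute with each other and with all $u_p(n)$. It follows from the definition that $Y(e^{ru},z)Y(e^{mu},z)=Y(e^{(r+m)u},z)$ and
$$z\partial_zY(e^{ru},z)=\sum_n(ru)(n)z^{-n}\,Y(e^{ru},z),\qquad [v_p(n),Y(e^{ru},z)]=r_pz^nY(e^{ru},z).\tag{2.1}$$
These spaces are the modules considered in [B] for the VOA $V^+_{Hyp}=M^+_{Hyp}(0,0)$, whose Virasoro element is $\sum_pu_p(-1)v_p(-1)\mathbf 1$.

Now fix $c\neq0$ and put
$$c_{sl_N}=1-\mu c,\qquad \bar c_{Vir}=12\kappa-2N,\qquad\text{where}\quad \kappa=1-\frac1N+\mu c\Big(1+\frac1N\Big).\tag{2.2}$$
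Let $\gamma$ be the form on $\dot{\mathfrak g}\oplus sl_N$ that equals $c(x|y)$ on $\dot{\mathfrak g}$ and $c_{sl_N}{\rm tr}(xy)$ on $sl_N$, the two summands being orthogonal. Let $\bar{\mathfrak f}$ be the semidirect product of the Virasoro algebra with $\widehat{\dot{\mathfrak g}}\oplus\widehat{sl}_N$.

Throughout, $M_{\bar{\mathfrak f}}$ is a restricted $\bar{\mathfrak f}$-module with central charges $c,\ c_{sl_N},\ \bar c_{Vir}$. This means that it carries operators $L(n)$ and $x(n)$, $x\in\dot{\mathfrak g}\oplus sl_N$, which kill any given vector for large $n$ and satisfy
$$\begin{gathered}{}[L(n),L(m)]=(n-m)L(n+m)+\tfrac{\bar c_{Vir}}{12}(n^3-n)\delta_{n,-m},\qquad [L(n),x(m)]=-m\,x(n+m),\\ [x(n),y(m)]=[x,y](n+m)+n\,\gamma(x,y)\delta_{n,-m}.\end{gathered}\tag{2.3}$$
The enveloping VOA $V_{\bar{\mathfrak f}}$ with these central charges is such a module, and so is every $V_{\bar{\mathfrak f}}$-module.

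## 3. Vector fields acting on loops.

Let $\mathcal A$ be the polynomial algebra over $\mathcal R$ in the variables $u_p,u_p',u_p'',\dots$, $1\le p\le N$. It has a derivation $F\mapsto F'$ which acts on these variables as the notation indicates and satisfies $t_0'=t_0$, $t_p'=u_pt_p$. With $u_0=1$ we have $F'=\sum_{p=0}^Nu_pd_pF$ for $F\in\mathcal R$. One may think of $u=(u_1,\dots,u_N)$ as the velocity of a loop parametrized by $t_0$. We write $F\equiv G$ when $F-G$ is a derivative.

For a row vector $P\in\mathcal A^N$, let $X_P$ be the unique derivation of $\mathcal A$ that commutes with $'$ and satisfies $X_Pt_0=0$, $X_Pt_p=P_pt_p$. Thus $X_Pu=P'$. If $e_p$ is a standard basis vector, then $X_{e_p}$ extends $d_p$, and we denote it by $d_p$ as well. Evaluation on the $t_q$ shows that $[d_p,X_P]=X_{d_pP}$.

To a vector field $\xi$ we attach
$$Q_\xi=(\xi_q-\xi_0u_q)_{1\le q\le N},\qquad A_\xi=(d_p\xi_q-u_q\,d_p\xi_0)_{1\le p,q\le N},\qquad s_\xi=\sum_{p=1}^Nu_p'\,d_p\xi_0,$$
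and we write $X_\xi=X_{Q_\xi}$. The $p$-th row of $A_\xi$ is $d_pQ_\xi$. The definitions give
$$X_\xi F=\xi(F)-\xi_0F'\quad(F\in\mathcal R),\qquad X_PQ_\xi=PA_\xi-\xi_0P',\qquad {\rm tr}\,A_\xi={\rm tr}\,J_\xi-\xi_0'.\tag{3.1}$$

Whenever two vector fields $\xi,\eta$ are given, we abbreviate
$$f=\xi_0,\qquad g=\eta_0,\qquad A=A_\xi,\qquad B=A_\eta .$$

**Lemma 3.1.** *The following identities hold:*

(i) $[\xi,\eta]_0=X_\xi g-X_\eta f+fg'-gf'$;

(ii) $Q_{[\xi,\eta]}=X_\xi Q_\eta-X_\eta Q_\xi$;

(iii) $A_{[\xi,\eta]}=X_\xi B-X_\eta A+fB'-gA'+[A,B]$.

*Proof.* Part (i) follows from the first formula in (3.1). The same formula gives
$$X_\xi(\eta_q-gu_q)=\xi(\eta_q)-\xi(g)u_q-(f\eta_q'+g\xi_q')+(fgu_q)'.$$
The last two terms are symmetric in $\xi$ and $\eta$, which proves (ii).

To get (iii), apply $d_p$ to (ii). We have $d_pX_\xi Q_\eta=X_\xi d_pQ_\eta+X_{d_pQ_\xi}Q_\eta$. By (3.1) this is the $p$-th row of $X_\xi B+AB-gA'$. ∎

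The next lemma expresses the cocycle of (1.4) through $A$ and $B$.

**Lemma 3.2.** ${\rm tr}(J_\xi J_\eta')\equiv{\rm tr}(AB')+f'g''-\big(X_\xi s_\eta-X_\eta s_\xi-s_{[\xi,\eta]}\big).$

*Proof.* Let $a_\xi$ be the column $(d_p\xi_0)_{1\le p\le N}$ and put $w_\xi=Q_\xi'+\xi_0u'$. In block form,
$$T=\begin{pmatrix}1&u\\0&I\end{pmatrix},\qquad \tilde J_\xi:=TJ_\xi T^{-1}=\begin{pmatrix}\xi_0'&w_\xi\\a_\xi&A_\xi\end{pmatrix},\qquad s_\xi=u'a_\xi={\rm tr}(T'J_\xi).$$
Since $T^{-1}T'=T'$, we have $\tilde J_\eta'=T(J_\eta'+[T',J_\eta])T^{-1}$. Therefore
$${\rm tr}(J_\xi J_\eta')={\rm tr}(\tilde J_\xi\tilde J_\eta')+{\rm tr}(T'[J_\xi,J_\eta])\equiv f'g''+{\rm tr}(AB')+\Big(w_\xi a_\eta'-w_\eta a_\xi'+{\rm tr}(T'[J_\xi,J_\eta])\Big).$$
On the other hand, (3.1) and (1.1) give
$$X_\xi s_\eta=Q_\xi''a_\eta+u'\big(\xi(a_\eta)-fa_\eta'\big)\equiv u'\xi(a_\eta)-w_\xi a_\eta',$$
$$s_{[\xi,\eta]}=u'\xi(a_\eta)-u'\eta(a_\xi)+{\rm tr}(T'[J_\xi,J_\eta]).$$
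So $X_\xi s_\eta-X_\eta s_\xi-s_{[\xi,\eta]}$ is congruent to the negative of the expression in large parentheses. ∎

## 4. Normally ordered operators.

By a *field* we mean a series $a[z]=\sum_na(n)z^{-n}$ of operators such that each vector is killed by $a(n)$ for large $n$. We write $\langle a\rangle=a(0)$ for its constant term. Fields with commuting coefficients can be multiplied, since $\sum_ka(k)b(n-k)$ is a finite sum on each vector.

By (2.1), the assignment
$$t_0\mapsto z,\qquad t^r\mapsto Y(e^{ru},z),\qquad u_p\mapsto\sum_nu_p(n)z^{-n}$$
extends to a homomorphism $F\mapsto F[z]=\sum F(n)z^{-n}$ from $\mathcal A$ to fields on $M^+_{Hyp}(\alpha,\beta)$, under which $'$ becomes $z\partial_z$. All the operators $F(n)$ commute with each other. We have $F'(n)=-nF(n)$, so $\langle F\rangle=\langle G\rangle$ whenever $F\equiv G$, and
$$\sum_kk\,F(k)G(-k)=-\langle F'G\rangle=\langle FG'\rangle,\qquad \sum_kk^3F(k)G(-k)=-\langle F'G''\rangle.\tag{4.1}$$

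For $P\in\mathcal A^N$ define the normally ordered operator
$$\widehat P=\sum_{p=1}^N\Big(\sum_{n<0}v_p(n)P_p(-n)+\sum_{n\ge0}P_p(-n)v_p(n)\Big).$$
In particular $v_p(n)=\widehat P$ for $P=t_0^ne_p$. Let $\psi(A)=A-\frac1N{\rm tr}(A)I$ denote the traceless part of a matrix.

**Lemma 4.1.** (i) *For $P\in\mathcal A^N$ and $F\in\mathcal A$ we have $[\widehat P,F[z]]=(X_PF)[z]$.*

(ii) *For $\xi,\eta\in\mathcal D_{\rm div}$,*
$$[\widehat Q_\xi,\widehat Q_\eta]=\widehat Q_{[\xi,\eta]}+\Big\langle{\rm tr}\big(\psi(A)\psi(B)'\big)-\Big(1-\frac1N\Big)f'g''+\frac N6\,(f'g''-f'g)\Big\rangle .$$

*Proof.* For $F\in\mathcal R$, part (i) follows from (2.1). The set of $F$ for which it holds is closed under products and under $'$, so it is all of $\mathcal A$.

For (ii), put $P=Q_\xi$ and $Q=Q_\eta$. We use indices $i=(p,n)$ and $j=(q,m)$, and write $i<0$ if $n<0$ and $i\ge0$ otherwise. Set $v_i=v_p(n)$, $P^i=P_p(-n)$ and $Q^j=Q_q(-m)$. By part (i) and (3.1), with $k=m-n$,
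$$P^i_j:=[v_j,P^i]=A_{qp}(k)-m\delta_{pq}f(k),\qquad Q^j_i:=[v_i,Q^j]=B_{pq}(-k)-n\delta_{pq}\,g(-k).$$
Colons will indicate that $v_j$ is placed on the left if $j<0$ and on the right if $j\geq0$. The Leibniz rule and part (i) give
$$[\widehat P,\widehat Q]=-\widehat{X_QP}+\sum_{i<0}\sum_j{:}v_jQ^j_i{:}\,P^i+\sum_{i\ge0}\sum_jP^i\,{:}v_jQ^j_i{:}\,.$$
To bring the terms to the form ${:}v_j(P^iQ^j_i){:}$, we must move $P^i$ past $v_j$ exactly when $i<0\le j$ or $j<0\le i$. Since $\sum_iP^iQ^j_i=[\widehat P,Q^j]=(X_PQ)^j$, we obtain
$$[\widehat P,\widehat Q]=\widehat{X_PQ}-\widehat{X_QP}+C,\qquad C=\sum_{i<0\le j}P^i_jQ^j_i-\sum_{j<0\le i}P^i_jQ^j_i .$$
By Lemma 3.1(ii), the first two terms add up to $\widehat Q_{[\xi,\eta]}$.

The rearrangement is legitimate, because each double sum is finite on a given vector. Indeed, $P^i$, $P^i_j$ and $Q^j_i$ commute, so any one of them may be applied first. For $P^iQ^j_i$ this bounds $-n$ and $n-m$ from above, while $m$ is either negative or bounded above by the action of $v_j$. For $P^i_jQ^j_i$ it bounds $|m-n|$, and in $C$ the integers $m$ and $n$ lie on opposite sides of $-\frac12$.

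It remains to compute $C$. For $k\le0$ let $\sum_{m=0}^{k-1}$ mean $-\sum_{m=k}^{-1}$, so that the usual formulas for power sums hold for all $k$. By (3.1), $A=\psi(A)-\frac{f'}NI$ and $B=\psi(B)-\frac{g'}NI$. Summing over $p$ and $q$, we get
$$C=\sum_k\sum_{m=0}^{k-1}\Big({\rm tr}\big(\psi(A)(k)\,\psi(B)(-k)\big)+N\Big(\frac kN-m\Big)\Big(k-\frac kN-m\Big)f(k)g(-k)\Big).$$
The first term does not depend on $m$. For the second,
$$\sum_{m=0}^{k-1}N\Big(\frac kN-m\Big)\Big(k-\frac kN-m\Big)=\Big(1-\frac1N\Big)k^3-\frac N6(k^3-k).$$
Now (4.1) gives the stated formula. ∎

We pass to the space
$$M=M^+_{Hyp}(\alpha,\beta)\otimes M_{\bar{\mathfrak f}}.$$
For $F\in\mathcal A$ and $x\in\dot{\mathfrak g}\oplus sl_N$, put $\langle FL\rangle=\sum_nF(-n)\otimes L(n)$ and $\langle Fx\rangle=\sum_nF(-n)\otimes x(n)$. By linearity, this defines $\langle\psi(A)\rangle$ for any $N\times N$ matrix $A$ over $\mathcal A$. These operators commute with every $G(n)$, $G\in\mathcal A$. By Lemma 4.1(i), taking the commutator with $\widehat P$ replaces $F$ by $X_PF$. Since $nF(-n)=F'(-n)$, the relations (2.3) become
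$$\begin{aligned}{}[\langle FL\rangle,\langle GL\rangle]&=\langle(F'G-FG')L\rangle+\tfrac{\bar c_{Vir}}{12}\langle F'G''-F'G\rangle,\\ [\langle FL\rangle,\langle Gx\rangle]&=-\langle FG'x\rangle,\\ [\langle Fx\rangle,\langle Gy\rangle]&=\langle FG[x,y]\rangle+\gamma(x,y)\langle F'G\rangle .\end{aligned}\tag{4.2}$$

## 5. Modules for $\mathfrak g_{\rm div}$ and their irreducibility.

For a vector field $\xi$ put
$$\pi(\xi)=\langle\psi(A_\xi)\rangle-\langle\xi_0L\rangle,\qquad \sigma_\xi=\frac\kappa2\,\xi_0-\mu c\,s_\xi .$$

**Theorem 5.1.** *The following formulas define a representation of $\mathfrak g_{\rm div}(\mu)$ on $M$:*
$$\rho(Fk_p)=c\langle Fu_p\rangle\quad(0\le p\le N),\qquad \rho(Fx)=\langle Fx\rangle\quad(x\in\dot{\mathfrak g}),\tag{5.1}$$
$$\rho(\xi)=\widehat Q_\xi+\pi(\xi)+\langle\sigma_\xi\rangle .\tag{5.2}$$

*Proof.* We have $\rho(F\,dG)=c\langle FG'\rangle$. Hence $\rho$ is well defined on $\mathcal K$, and $\rho(\mathcal K)$ commutes with all the operators (5.1). Relation (1.2) is the last line of (4.2). The relations (1.3) follow from (3.1) and (4.2):
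$$[\rho(\xi),\langle Fx\rangle]=\langle(X_\xi F+fF')x\rangle=\langle\xi(F)x\rangle,$$
$$[\rho(\xi),\langle FG'\rangle]=\langle X_\xi(FG')\rangle=\langle\xi(F)G'+F\,\xi(G)'-(fFG')'\rangle=\langle\xi(F)G'+F\,\xi(G)'\rangle .$$

We turn to (1.4). By (4.2) and Lemma 3.1(i),(iii),
$$[\widehat Q_\xi,\pi(\eta)]+[\pi(\xi),\widehat Q_\eta]+[\pi(\xi),\pi(\eta)]=\pi([\xi,\eta])+\Big\langle-c_{sl_N}{\rm tr}\big(\psi(A)\psi(B)'\big)+\frac{\bar c_{Vir}}{12}(f'g''-f'g)\Big\rangle .$$
Adding Lemma 4.1(ii) and the commutators that involve $\sigma$, we find
$$[\rho(\xi),\rho(\eta)]-\rho([\xi,\eta])=\big\langle\Gamma+X_\xi\sigma_\eta-X_\eta\sigma_\xi-\sigma_{[\xi,\eta]}\big\rangle,$$
where
$$\Gamma=(1-c_{sl_N})\,{\rm tr}\big(\psi(A)\psi(B)'\big)+\Big(\kappa-1+\frac1N\Big)f'g''-\kappa f'g .$$
Since ${\rm tr}(AB')={\rm tr}(\psi(A)\psi(B)')+\frac1Nf'g''$, the values (2.2) give
$$\Gamma=\mu c\,\big({\rm tr}(AB')+f'g''\big)-\kappa f'g .$$
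By Lemma 3.1(i), $X_\xi g-X_\eta f-[\xi,\eta]_0\equiv2f'g$. So the term $\frac\kappa2\xi_0$ of $\sigma_\xi$ cancels $-\kappa f'g$. By Lemma 3.2, what is left is
$$\mu c\,\langle{\rm tr}(J_\xi J_\eta')\rangle=\rho\big(\mu\,{\rm tr}(J_\xi\,dJ_\eta)\big),$$
as (1.4) requires. ∎

We now check that this is the action given in [B]. For $j\in\mathbb Z$, $r\in\mathbb Z^N$ and $1\le a\le N$, put
$$\widehat d_a(j,r)=t_0^jt^r(jd_a-r_ad_0)+r_a\Big(\mu j+\frac{\kappa}{2c}\Big)t_0^jt^rk_0 .$$
This is the element (5.2) of [B], because $\frac\kappa{2c}=\frac\mu2+\frac{N-1+\mu c}{2cN}$.

Let $\omega$ be the Virasoro element of $V^+_{Hyp}\otimes V_{\bar{\mathfrak f}}$, and consider the following vectors in this VOA:
$$\Psi_a=v_a(-1)e^{ru}+\sum_{p}r_p\,e^{ru}\otimes\psi(E_{pa})(-1)\mathbf 1,$$
$$\Phi=\omega_{(-1)}e^{ru}+\sum_{p,q}r_p\,u_q(-1)e^{ru}\otimes\psi(E_{pq})(-1)\mathbf 1+(\mu c-1)\sum_pr_p\,u_p(-2)e^{ru}.$$
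As usual, $h(z)=\sum_nh(n)z^{-n-1}$ for $h=u_a,v_a$ or $x$.

**Theorem 5.2** ([B], Theorem 5.4). *The space $M^+_{Hyp}(\alpha,\beta)\otimes M_{\bar{\mathfrak f}}$, and in particular the VOA $V^+_{Hyp}\otimes V_{\bar{\mathfrak f}}$, is a $\mathfrak g_{\rm div}(\mu)$-module on which $d_0$ acts by $-\omega_{(1)}$ and*
$$\sum_jt_0^jt^rk_0\,z^{-j}\mapsto cY(e^{ru},z),\qquad \sum_jt_0^jt^rk_a\,z^{-j-1}\mapsto c\,u_a(z)Y(e^{ru},z),$$
$$\sum_jt_0^jt^rx\,z^{-j-1}\mapsto x(z)Y(e^{ru},z),\qquad \sum_jt_0^jd_a\,z^{-j-1}\mapsto v_a(z),$$
$$\sum_jt_0^jt^r(r_bd_a-r_ad_b)\,z^{-j-1}\mapsto Y(r_b\Psi_a-r_a\Psi_b,z),$$
$$\sum_j\widehat d_a(j,r)\,z^{-j-2}\mapsto r_aY(\Phi,z)-\Big(z^{-1}+\frac\partial{\partial z}\Big)Y(\Psi_a,z).$$

*Proof.* We show that $\rho-\frac\kappa2\chi\,{\rm Id}$ acts in this way. Among the listed elements, $\chi$ is non-zero only on $d_0$. The formulas for $k_0$, $k_a$ and $x$ restate (5.1).

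The right side of (5.2) is defined and linear on all vector fields, so we may evaluate it on $\phi d_a$ and $\phi d_0$, where $\phi=t_0^jt^r$. Recall that $Y(v_p(-1)w,z)={:}v_p(z)Y(w,z){:}$, with the same ordering as in $\widehat P$.

For $\xi=\phi d_a$ we have $Q_\xi=\phi e_a$, $A_\xi=\phi\sum_pr_pE_{pa}$ and $\xi_0=0$. Thus
$$\rho(\phi d_a)=\langle z^{j+1}Y(\Psi_a,z)\rangle .\tag{5.3}$$
This gives the formulas for $t_0^jd_a$ and $\phi(r_bd_a-r_ad_b)$.

For $\xi=-\phi d_0$ we have $Q_\xi=\phi u$, $A_\xi=\phi\sum r_pu_qE_{pq}$ and $s_\xi=-\phi\sum r_pu_p'$. We compare these with $\Phi$, using
$$\omega_{(-1)}e^{ru}=\sum_p\big(v_p(-1)u_p(-1)+r_pu_p(-2)\big)e^{ru}+e^{ru}\otimes L(-2)\mathbf 1$$
and $z^2Y(u_p(-2)e^{ru},z)=\big((u_p'-u_p)t^r\big)[z]$. The result is
$$\langle z^{j+2}Y(\Phi,z)\rangle=\widehat{\phi u}+\pi(-\phi d_0)+\mu c\Big\langle\phi\sum_pr_p(u_p'-u_p)\Big\rangle .$$
Since $\phi'=(j+\sum r_pu_p)\phi$ has zero constant term, this reads
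$$\langle z^{j+2}Y(\Phi,z)\rangle=\rho(-\phi d_0)+\Big(\mu cj+\frac\kappa2\Big)\langle\phi\rangle .\tag{5.4}$$
For $j=0$ and $r=0$ we get $\rho(d_0)=\frac\kappa2-\omega_{(1)}$. In general, (5.3) and (5.4) give
$$\rho\big(\widehat d_a(j,r)\big)=r_a\langle z^{j+2}Y(\Phi,z)\rangle+j\langle z^{j+1}Y(\Psi_a,z)\rangle,$$
which is the last formula of the theorem. ∎

Let $V$ and $W$ be finite-dimensional irreducible modules for $\dot{\mathfrak g}$ and $sl_N$, with Casimir eigenvalues $\Omega_V$ and $\Omega_W$, and let $\bar h\in\mathbb C$. Denote by $L_{\bar{\mathfrak f}}(V,W,\bar h)$ the irreducible $\bar{\mathfrak f}$-module with the central charges of section 2 that is generated by a copy of $V\otimes W$, on which the positive modes vanish and $L(0)=\bar h$.

In part (ii) below, $(\cdot|\cdot)$ has the standard normalization and $h^\vee$ is the dual Coxeter number of $\dot{\mathfrak g}$. If $\dot{\mathfrak g}=0$ or $N=1$, the corresponding factor, condition and terms are omitted.

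**Theorem 5.3** (cf. [B], Theorem 5.5). (i) *The $\mathfrak g_{\rm div}(\mu)$-submodules of $M$ are exactly the spaces $M^+_{Hyp}(\alpha,\beta)\otimes M'$, where $M'$ is an $\bar{\mathfrak f}$-submodule of $M_{\bar{\mathfrak f}}$. In particular, the module*
$$L_{\mathfrak g_{\rm div}}=M^+_{Hyp}(\alpha,\beta)\otimes L_{\bar{\mathfrak f}}(V,W,\bar h)$$
*is irreducible.*

(ii) *If $c\ne-h^\vee$ and $c_{sl_N}\ne-N$, then*
$$L_{\mathfrak g_{\rm div}}\cong M^+_{Hyp}(\alpha,\beta)\otimes L_{\widehat{\dot{\mathfrak g}}}(V,c)\otimes L_{\widehat{sl}_N}(W,c_{sl_N})\otimes L_{Vir}(h',c'),$$
*where the last three factors are irreducible highest weight modules and*
$$c'=\bar c_{Vir}-\frac{c\dim\dot{\mathfrak g}}{c+h^\vee}-\frac{c_{sl_N}(N^2-1)}{c_{sl_N}+N},\qquad h'=\bar h-\frac{\Omega_V}{2(c+h^\vee)}-\frac{\Omega_W}{2(c_{sl_N}+N)} .$$

*Proof.* (i) The listed spaces are submodules by (5.1) and (5.2). Conversely, let $S$ be a submodule. As $c\ne0$, it is stable under $u_p(n)$, $v_p(n)$ and the coefficients of $Y(e^{ru},z)$.

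The modes with $n\neq0$ act on the polynomial factor by multiplications and by non-zero multiples of the partial derivatives. Expand a vector of $S$ in monomials. Differentiation extracts the coefficient of a monomial of top degree, and multiplication then lets us subtract that term. By induction, all the coefficients lie in $S$. The operators $v_p(0)$ separate the summands with different $m$. On a vector with constant polynomial factor, the lowest coefficient of $Y(e^{ru},z)$ acts as $e^{ru}$. Hence $S=M^+_{Hyp}(\alpha,\beta)\otimes M'$ for some subspace $M'$.

Consequently $S$ is stable under every operator on the first factor. By (5.2), it is stable under $\pi(\xi)$ for all $\xi\in\mathcal D_{\rm div}$. We now recover the generators of $\bar{\mathfrak f}$.

- For $x\in\dot{\mathfrak g}$ we have $x(n)=\rho(t_0^nx)$.
- Let $\xi=t_0^jt_pd_q$ with $p\ne q$ in $\{1,\dots,N\}$. Then $\pi(\xi)=\langle t_0^jt_pE_{pq}\rangle$, so the field $Y(e^{u_p},z)E_{pq}[z]$ preserves $S$. Multiplying by $Y(e^{-u_p},z)$, we see that all $E_{pq}(n)$ preserve $S$. These generate $\widehat{sl}_N$.
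- Let $\xi=t_0^jt_1(jd_1-d_0)$. Then $\pi(\xi)=\langle\psi(A_\xi)\rangle+\langle t_0^jt_1L\rangle$, and the first term preserves $S$ by the previous step. Multiplying by $Y(e^{-u_1},z)$, we see that all $L(n)$ preserve $S$.

Thus $M'$ is an $\bar{\mathfrak f}$-submodule.

(ii) We use the Sugawara construction ([K], §12.8). Let $\mathfrak a$ be a simple Lie algebra with dual Coxeter number $h^\vee_{\mathfrak a}$. On a restricted $\widehat{\mathfrak a}$-module of level $\ell\ne-h^\vee_{\mathfrak a}$ there are operators $L^{\mathfrak a}(n)$, given by locally finite quadratic sums of the $x(m)$, with the following properties. They satisfy the Virasoro relations with central charge $\ell\dim\mathfrak a/(\ell+h^\vee_{\mathfrak a})$, and $[L^{\mathfrak a}(n),x(m)]=-mx(n+m)$. On vectors killed by the positive modes, $L^{\mathfrak a}(n)=0$ for $n>0$, and $L^{\mathfrak a}(0)$ is the Casimir operator divided by $2(\ell+h^\vee_{\mathfrak a})$.

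Let $L'(n)$ be the generators acting on $L_{Vir}(h',c')$. Then $L(n)=L^{\dot{\mathfrak g}}(n)+L^{sl_N}(n)+L'(n)$ makes the product of the last three factors an $\bar{\mathfrak f}$-module. It has Virasoro central charge $\bar c_{Vir}$ and top $V\otimes W$, on which $L(0)=\bar h$.

An $\bar{\mathfrak f}$-submodule is stable under the Sugawara operators, hence under $L'(n)$, and so under each of the three algebras separately. The factors are irreducible and have only scalar endomorphisms, so their product is irreducible. It is therefore isomorphic to $L_{\bar{\mathfrak f}}(V,W,\bar h)$. ∎

The exceptional module of [B] is a special case. For $\mu=c=1$, formula (2.2) gives $c_{sl_N}=0$, $\kappa=2$ and $\bar c_{Vir}=24-2N$. If also $\dot{\mathfrak g}=0$ and $N=12$, we may take for $M_{\bar{\mathfrak f}}$ the trivial one-dimensional module. Theorems 5.1 and 5.3 then yield the following.

**Corollary 5.4** ([B], Theorem 5.6). *For $N=12$ and $\mu=c=1$, the map $\rho$ makes $V^+_{Hyp}$ an irreducible module for $\mathcal D_{\rm div}\oplus\mathcal K$. The element $d_0$ acts by ${\rm Id}-\omega_{(1)}$. The other elements act as in Theorem 5.2, with the $sl_N$ terms omitted.*
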